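\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Lim}{\mathrm{lim}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}[coro]{Proposition}
\newtheorem{lemm}[coro]{Lemma}

\title{Free planar actions of Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that the group $BS(p,q)=\langle a,b\mid ab^pa^{-1}=b^q\rangle$ acts freely on the plane by orientation preserving homeomorphisms if and only if $pq>0$, $|p|=1$ or $|q|=1$. This rests on two extensions of a theorem of Le~Roux about the Klein bottle group $BS(1,-1)$. First, if $pq<0$ and the generators have no fixed point, then $a$ is conjugate to a translation and $b$ is not; both conclusions can fail whenever $pq>0$. Second, if a Brouwer homeomorphism is not conjugate to a translation, then any two of its orientation preserving $n$-th roots agree at some point.
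\end{abstract}

\section{Introduction}

Which groups can act freely on the plane? Throughout this text, homeomorphisms of the plane preserve the orientation. An action is \emph{free} when no element of the group other than the identity has a fixed point, and a \emph{Brouwer homeomorphism} is a homeomorphism of the plane without fixed point. Torsion is the classical obstruction to the existence of a free action. Le~Roux found further obstructions, as consequences of the following theorem \cite{LeR11}: \emph{if two Brouwer homeomorphisms satisfy $aba^{-1}=b^{-1}$, then $a$ is conjugate to a translation.}

This relation can be read in two ways. It says that $a$ conjugates $b$ to a negative power of itself. It also says that $a$ and $ab$ have the same square. We will see that each reading leads to a general theorem: the first for arbitrary exponents, the second for roots of arbitrary order. Together they settle our question for the Baumslag--Solitar groups \cite{BauSol62}
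$$BS(p,q)=\langle a,b\mid ab^pa^{-1}=b^q\rangle,\qquad p,q\in\Z\setminus\{0\}.$$
There are three cases.
\begin{itemize}
\item If $pq<0$ and $\min(|p|,|q|)=1$, then every action whose two generators are Brouwer homeomorphisms is free.
\item If $pq<0$ and $\min(|p|,|q|)\geq2$, then no action is free.
\item If $pq>0$, then there is a free action in which $b$ is a translation and $a$ is not conjugate to a translation.
\end{itemize}

Here is a model for the negative relations. Given $p,q\geq1$, consider the vector field
\begin{equation}\label{eq.model}
X(x,y)=(p/q)^x\,(\sin\pi x,\ \cos\pi x).
\end{equation}
It is tangent to the lines $x\in\Z$ and bounded between two of them, so it is complete. Along each trajectory one of the two coordinates is strictly monotone, so the time one map $b$ is a Brouwer homeomorphism. The translation $a(x,y)=(x+1,y)$ sends $X$ to $-(q/p)X$, whence $ab^pa^{-1}=b^{-q}$. For $p=q=1$ this is essentially the basic example of \cite{LeR11}.

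\paragraph{Earlier work}
The closest work is \cite{LeR11}. Its proof uses that $b$ commutes with $a^2$, which in general fails when $|p|\neq|q|$, so the first extension requires another method. We construct a height function on the plane, inspired by the indices of \cite{LeR11,LeR17}; the lift in Lemma~\ref{lem.canonical} adapts the canonical lift of \cite{LeR04}. For the second extension we keep the strategy of \cite{LeR11}, namely limit sets, prime ends and two incompatible attractions, and we rely on one of its propositions. Actions of $BS(1,n)$, $n\geq2$, on surfaces and on the plane are studied under different hypotheses in \cite{GueLio13,AGRX}. Our examples for $pq>0$ are skew products over actions on the line of the kind considered by Farb and Franks \cite{FarFra20}.

We do not obtain a description of all the groups that act freely on the plane. In particular, we do not know whether they are all left-orderable.

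\section{Results}

\subsection{Main results, first consequences}

\begin{theo}\label{theo.BS}
Let $p,q\geq1$, and let $a,b$ be Brouwer homeomorphisms such that $ab^pa^{-1}=b^{-q}$. Then $a$ is conjugate to a translation, and $b$ is not. Moreover, every word in $a,b$ whose total exponent in $a$ is not zero is conjugate to a translation.
\end{theo}

\begin{theo}\label{theo.roots}
Let $f,g$ be Brouwer homeomorphisms such that $f^n=g^n$ for some $n\geq 1$, and $f(x)\neq g(x)$ for every point $x$. Then $f$ and $g$ are conjugate to translations.
\end{theo}

Theorem~\ref{theo.BS} is deduced in section~\ref{ss.height} from a more general statement, and Theorem~\ref{theo.roots} is proved in section~\ref{sec.roots}. Each of them contains Le~Roux's theorem: take $p=q=1$ in the first, or $n=2$, $f=ab$, $g=a$ in the second.

The hypotheses of Theorem~\ref{theo.roots} can be met for every $n\geq2$. On the universal cover of $\R^2\setminus\{0\}$, let $f$ be the natural lift of the rotation by $\pi/n$, and let $g$ be its conjugate by a lift of $\mathrm{diag}(2,\frac12)$. Then $f^n=g^n$. The map $g^{-1}f$ lifts a matrix with determinant $1$ and trace $2+\frac94\sin^2\frac\pi n>2$, so it has no fixed point.

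\begin{coro}\label{coro.commutator}
Let $f,g$ be Brouwer homeomorphisms such that $f^n=g^m$ for some non zero integers $m,n$. If $f$ is not conjugate to a translation, then $f^{-1}gfg^{-1}$ has a fixed point. If in addition the group generated by $f$ and $g$ acts freely, then it is cyclic.
\end{coro}

\begin{proof}
The maps $f$ and $gfg^{-1}$ have the same $|n|$-th power, so they agree at some point by Theorem~\ref{theo.roots}. If the action is free then $f$ and $g$ commute, and they generate a torsion-free abelian group of rank one.
\end{proof}

\begin{coro}\label{coro.free}
Let $a,b$ be as in Theorem~\ref{theo.BS}. The action of $BS(p,-q)$ that they generate is free if and only if $p=1$ or $q=1$.
\end{coro}

\begin{proof}
Assume $p=1$; the case $q=1$ follows by replacing $a$ with $a^{-1}$. By Theorem~\ref{theo.BS}, an element whose total exponent in $a$ is not zero has no fixed point. The other elements form the normal closure of $b$, which is the increasing union of the cyclic groups $\langle a^{-i}ba^i\rangle$, $i\geq0$. Each non trivial one has a power equal to a non zero power of $b$. Since $b$ has no periodic point, such an element has no fixed point.

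Assume now $p,q\geq2$. We have $b^q=(aba^{-1})^{-p}$, and $b$ is not conjugate to a translation. By Corollary~\ref{coro.commutator}, the word $b^{-1}aba^{-1}bab^{-1}a^{-1}$ has a fixed point. This word has no subword of the form $ab^{pk}a^{-1}$ or $a^{-1}b^{qk}a$, so it is non trivial in $BS(p,-q)$ by Britton's lemma \cite[Chapter IV]{LynSch77}.
\end{proof}

Combining this corollary with the model \eqref{eq.model} and with Proposition~\ref{prop.positive} below, we get the classification.

\begin{theo}\label{theo.classification}
The group $BS(p,q)$ acts freely on the plane if and only if $pq>0$, $|p|=1$ or $|q|=1$.
\end{theo}

\subsection{A height function}\label{ss.height}

Let $b$ be a Brouwer homeomorphism. We denote by $\Comm(b)$ the group of homeomorphisms $g$ of the plane such that $gb^rg^{-1}=b^s$ for some non zero integers $r,s$. The sign of $rs$ is a homomorphism $\varepsilon:\Comm(b)\to\{\pm1\}$, whose kernel we denote by $\Comm^+(b)$. For a compact set $K$, let $\Lim_b^\pm K$ be the set of points all of whose neighbourhoods meet $b^{\pm i}(K)$ for infinitely many $i\geq0$.

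\begin{theo}\label{theo.height}
For every Brouwer homeomorphism $b$ there are a locally bounded function $\nu:\R^2\to\R$ and a function $\rho:\Comm^+(b)\to\R$ with the following properties.
\begin{enumerate}
\item For all $g\in\Comm^+(b)$, $x\in\R^2$ and $n\in\Z$, we have $\rho(g^n)=n\rho(g)$ and
$$|\nu(gx)-\nu(x)-\rho(g)|\leq40 .$$
\item If $\rho(g)\neq0$, then $g$ is conjugate to a translation.
\item If $g\in\Comm(b)$ has no fixed point, then $\rho(g^2)$ is an integer, and it is odd exactly when $\varepsilon(g)=-1$.
\item The function $\nu$ is bounded on $\Lim_b^\pm K$ for every compact set $K$. It is bounded on the whole plane if $b$ is conjugate to a translation.
\end{enumerate}
\end{theo}

The proof occupies section~\ref{sec.height}. In the following deduction we use some classical facts, labelled (B) and (L), which are listed in section~\ref{sec.prelim}.

\begin{proof}[Proof of Theorem~\ref{theo.BS}]
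We have $\varepsilon(a)=-1$, so $\rho(a^2)$ is odd. Thus $a^2$ is conjugate to a translation, and so is $a$ by (B3). Since $\rho(a^2)\neq0$, the function $\nu$ is unbounded, and therefore $b$ is not conjugate to a translation.

By (B3) there is a closed square $K$ such that $\Lambda=\Lim_b^+K\cup\Lim_b^-K$ is not empty. Let $c=a^iba^{-i}$ for some $i\in\Z$. The maps $b$ and $c$ have a common non zero power, so $c\in\Comm^+(b)$. Cut $K$ into finitely many squares that are free for both $b$ and $c$. Applying (L1) to each of them, we get $\Lambda=\Lim_c^+K\cup\Lim_c^-K$. Hence $\Lambda$ is invariant under the group $N$ generated by all the $a^iba^{-i}$. Since $\nu$ is bounded on $\Lambda$, the function $\rho$ vanishes on $N$.

Finally, a word $g$ with total exponent $k\neq0$ in $a$ satisfies $g^{2n}=c_na^{2kn}$ with $c_n\in N$. Thus $\nu(g^{2n}x)-\nu(x)$ stays within $80$ of $kn\rho(a^2)$. This gives $\rho(g^2)=k\rho(a^2)\neq0$, and $g$ is conjugate to a translation.
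\end{proof}

\subsection{The positive case}

The next statement shows that the range of exponents in Theorem~\ref{theo.BS} cannot be enlarged, even for free actions.

\begin{prop}\label{prop.positive}
For all $p,q\geq1$, the group $BS(p,q)$ has a free action on the plane in which $b$ is a translation and $a$ is not conjugate to a translation.
\end{prop}

\begin{proof}
Let $\varphi$ be a smooth increasing diffeomorphism of $\R$ with $\varphi(x+p)=\varphi(x)+q$, and let $\omega$ be a smooth $p$-periodic function. The maps
$$a(x,y)=(\varphi(x),\,y+\omega(x)),\qquad b(x,y)=(x+1,y)$$
satisfy $ab^pa^{-1}=b^q$. We require that $\varphi$ has two hyperbolic fixed points $x_1<x_2$ in $(0,1)$ with $\omega(x_1)\omega(x_2)<0$. This is a non empty open condition. It implies that the segment $[x_1,x_2]\times\{0\}$ meets all its iterates under $a$, so that $a$ is not conjugate to a translation.

Consider the oriented graph $\cG$ with vertex set $\R/\Z$ and edge set $\R/p\Z$, where the edge $x$ goes from $x$ to $\varphi(x)$ modulo $1$ and has weight $\omega(x)$. Let $H$ be a finite connected oriented graph with $v$ vertices and $e\geq1$ edges. A copy of $H$ in $\cG$ gives $e$ distinct points $t_i\in\R/p\Z$ such that the $2e$ numbers $t_i,\varphi(t_i)$ satisfy $2e-v$ independent equalities modulo $1$. If $e>v$, there are more equations than unknowns. If $e=v$, then $H$ has a unique cycle, and we again have more equations than unknowns once we add the condition that the signed weight of this cycle vanishes.

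The multijet transversality theorem \cite[Theorem II.4.13]{GolGui73} says that the multijet of a generic smooth map is transverse to a given submanifold. We apply it to the $e$-fold $0$-jet of $(\varphi,\omega):\R/p\Z\to\R/q\Z\times\R$, for each of the countably many $H$. For a generic pair, none of the above overdetermined systems has a solution. Then every finite connected subgraph of $\cG$ has at most one cycle, and every cycle has non zero weight.

For such a pair, assume that a non trivial element $w$ of $BS(p,q)$ fixes a point. It is not a power of $b$, so it can be written as a word that contains $a^{\pm1}$ and has no subword $ab^{pk}a^{-1}$ or $a^{-1}b^{qk}a$. Follow the fixed point under the successive letters of this word. The letters $a^{\pm1}$ describe a closed edge path in $\cG$, whose signed weight is the total variation of $y$, namely zero. The absence of the above subwords means that the path never backtracks. Hence it is homotopically non trivial in its image, and its weight is a non zero multiple of the weight of a cycle. This is a contradiction.
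\end{proof}

\section{Preliminaries for the proofs}\label{sec.prelim}

\subsection{Brouwer theory}

Let $f$ be a Brouwer homeomorphism. A set $E$ is \emph{free} for $f$ if $f(E)\cap E=\emptyset$. A \emph{Brouwer line} for $f$ is a properly embedded line $L$, whose two open sides are labelled $L^-$ and $L^+$, such that $f(L\cup L^+)\subset L^+$. It is then a Brouwer line for all positive powers of $f$. We use the following facts (see \cite{Gui94} and \cite[section 2]{LeR05}).
\begin{itemize}
\item[(B1)] Every orbit of $f$ tends to infinity in both directions. A free arc or free closed disk is disjoint from all its other iterates.
\item[(B2)] Every point lies on a Brouwer line.
\item[(B3)] A homeomorphism $g$ of the plane is conjugate to a translation if and only if every compact set meets only finitely many of its iterates. (The quotient is then an orientable surface with fundamental group $\Z$, hence an annulus.) In particular, for $n\neq0$, the map $g$ is conjugate to a translation if and only if $g^n$ is.
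\end{itemize}

\subsection{Limit sets and prime ends}

Let $K$ be an arc or a closed disk which is free for $f$. The following properties are taken from \cite[section 3.3]{LeR11}, which extends \cite[section 5]{LeR05}.
\begin{itemize}
\item[(L1)] The sequences $(f^{\pm i}K)_{i\geq0}$ converge to $\Lim_f^\pm K\cup\{\infty\}$ for the Hausdorff topology of the sphere. In particular these two sets are connected, and $\Lim^\pm_{f^n}K=\Lim^\pm_fK$ for all $n\geq1$.
\item[(L2)] The sets $K$, $\Lim_f^+K$ and $\Lim_f^-K$ are pairwise disjoint. The last two are invariant under $f$. So is the connected component $V^\pm(K)$ of $\R^2\setminus\Lim_f^\pm K$ that contains $K$.
\item[(L3)] If a free arc meets both $V^+(K)$ and $\Lim_f^+K$, then it meets $f^i(K)$ for all large $i$ \cite[Proposition 3.3]{LeR11}.
\end{itemize}

A simply connected domain $O\subsetneq\R^2$ has a prime end compactification $\hat O$, which is a closed disk with interior $O$ (see \cite{Mat82}). Any group of homeomorphisms of the plane that preserves $O$ acts on $\hat O$. An arc contained in $O$, except for one endpoint on $\partial O$, converges in $\hat O$ to a point of $\partial\hat O$. Two such arcs with distinct endpoints on $\partial O$ converge to distinct points of $\partial \hat O$.

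\subsection{Angles near infinity}

We identify the plane with $\C$ and measure angles in full turns. Let $\cC$ be the space of pairs $(z,w)$ of distinct points. Its universal cover $\wt\cC$ consists of the triples $(z,w,\theta)$ where $\theta$ is an argument of $w-z$. The formula $T^{1/2}(z,w,\theta)=(w,z,\theta+\frac12)$ defines $T^s$ for all $s\in\frac12\Z$, and $T$ generates the deck group.

By a \emph{lift} of a homeomorphism $g$ of the plane we mean a lift $\wt g$ of $g\times g$ to $\wt\cC$. It commutes with $T$, because $g$ preserves the orientation. It even commutes with $T^{1/2}$: we have $\wt gT^{1/2}\wt g^{-1}=T^{k+1/2}$ for some integer $k$, and squaring gives $k=0$. We write
$$\wt g(z,w,\theta)=(gz,\ gw,\ \theta+\delta_{\wt g}(z,w)).$$

When $w$ tends to infinity and $z$ stays in a compact set, the arguments of $w-z$ and $w$ differ by $o(1)$. Thus there is a unique continuous function $u=u_{\wt g}$, defined near infinity, such that
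$$g(w)=e^{2i\pi u(w)}w,\qquad \lim_{w\to\infty}\big(\Re u(w)-\delta_{\wt g}(z,w)\big)=0\ \text{ for every }z.$$
Consider the multivalued coordinate $\zeta=(2i\pi)^{-1}\log w$, whose real part $\theta$ is the argument of $w$. The map $\zeta\mapsto\zeta+u(w)$ lifts $g$ near infinity, and we still denote it by $\wt g$. It commutes with $\zeta\mapsto\zeta+1$, and the construction is compatible with composition. In the rest of this subsection, all statements about these maps are understood for $|w|$ large.

\begin{lemm}\label{lem.sides}
If $\wt g$ sends the line $\{\theta=t\}$ into $\{\theta>s\}$, then it sends $\{\theta\geq t\}$ into $\{\theta>s\}$. The same holds with all inequalities reversed.
\end{lemm}

\begin{proof}
Assume $\theta(\wt g\zeta)\leq s$, and consider the horizontal half-line going to the left from $\wt g\zeta$. Its preimage starts at $\zeta$, avoids $\{\theta=t\}$, and $\theta$ tends to $-\infty$ along it. Hence $\theta(\zeta)<t$. The other case is symmetric.
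\end{proof}

If $g$ is a Brouwer homeomorphism then $u$ takes no integer value. We denote by $d(\wt g)$ the winding number of $u(w)$ around $0$ when $w$ runs along a large circle. Note that \emph{if $d(\wt g)\neq0$ then $\Re u$ vanishes somewhere on every large circle.}

\begin{lemm}\label{lem.canonical}
Every Brouwer homeomorphism $g$ has a lift $\wt g$ such that $d(\wt g^n)=-1$ for all $n\geq1$.
\end{lemm}

\begin{proof}
The vector $g(w)-w=w(e^{2i\pi u(w)}-1)$ has winding number $0$ along any circle, since $g$ has no fixed point. The lift $T^k\wt g$ corresponds to the function $u+k$. Thus the argument principle, applied to the entire function $e^{2i\pi u}-1$, gives
\begin{equation}\label{eq.sum}
\sum_{k\in\Z}d(T^k\wt g)=-1 .
\end{equation}

The group of orientation preserving homeomorphisms of the plane is arcwise connected \cite{Kne26}, and the integer $d$ varies continuously along a path of conjugates of $\wt g$. Hence $d$ is a conjugacy invariant. By (B2) and the Schoenflies theorem, we may therefore assume that the real axis is a Brouwer line for $g$ whose positive side is the upper half-plane.

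Let $\wt g$ be the lift that sends the strip $0\leq\theta\leq\frac12$ into the strip $0<\theta<\frac12$. By Lemma~\ref{lem.sides} it sends $\frac12\leq\theta\leq1$ into $0<\theta<\frac32$. So $|\Re u|<1$, and $d(T^k\wt g)=0$ for $k\neq0$. Now \eqref{eq.sum} gives $d(\wt g)=-1$. The same reasoning applies to $\wt g^n$.
\end{proof}

A \emph{ray} is a properly embedded half-line. The next lemma says that a free ray cannot spiral with respect to another one.

\begin{lemm}\label{lem.spiral}
Let $f$ be a Brouwer homeomorphism for which the ray $[0,+\infty)$ is free. Then along every free ray, a continuous determination of the argument eventually stays in an interval $(k-1,k+1)$, with $k\in\Z$.
\end{lemm}

\begin{proof}
Otherwise there are free arcs, arbitrarily far from the origin, along which $\theta$ goes from an integer to the next one. Consider such an arc, lifted to a path $\gamma:[0,1]\to\{0\leq\theta\leq1\}$ going from $\theta=0$ to $\theta=1$. Choose a lift $\wt f$ with $d(\wt f)\neq0$. On the positive real axis, which is free, $\Re u$ does not vanish.

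Assume first that $\Re u>0$ there. Since the arc is free, the function
$$(s,t)\mapsto\wt f\gamma(t)-\gamma(s)$$
does not vanish on $[0,1]^2$. On the diagonal it equals $u$ along the arc. On the side $s=0$ its real part is positive, by Lemma~\ref{lem.sides}. On the side $t=1$ its real part is also positive, because $\theta(\wt f\gamma(1))>1$. So the path described by $u$ along the arc is homotopic in $\C\setminus\{0\}$, with fixed endpoints, to a path in the right half-plane. Close up the arc with a segment of the positive real axis, on which $u$ also lies in the right half-plane. We get a loop that turns once around the origin, far from it, and along which $u$ has winding number $0$. This contradicts $d(\wt f)\neq0$.

If $\Re u<0$ on the positive real axis, we use instead the sides $t=0$ and $s=1$ of the square, on which the real part is negative.
\end{proof}

\section{Proof of Theorem~\ref{theo.height}}\label{sec.height}

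The idea is the following. Each Brouwer line for a power of $b$ points towards some direction at infinity, which is defined up to a bounded error thanks to Lemma~\ref{lem.spiral}. The vector fields $b^m(z)-z$ allow us to lift these directions to real numbers in a coherent way, and this gives the height $\nu$. A homeomorphism $g$ with $\varepsilon(g)=-1$ reverses these vector fields, which accounts for a half-turn. If $g$ has no fixed point, then by Lemma~\ref{lem.canonical} it does not rotate at infinity. The half-turn must then appear as a drift in the height.

\bigskip

Up to conjugacy, we may assume that the real axis $L_0$ is a Brouwer line for $b$. Then $[0,+\infty)$ is free for every non zero power of $b$, and Lemma~\ref{lem.spiral} applies to each of these powers.

We say that a property holds for \emph{almost all $m$} if, for some $k\geq1$, it holds for all large multiples $m$ of $k$. This notion is stable under finite conjunctions, and under multiplication of $m$ by a positive rational number. A \emph{$b$-line} is a Brouwer line $L$ for some positive power of $b$. We put
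$$O(L)=\{x: b^{-m}x\in L^-\text{ and }b^mx\in L^+\text{ for almost all }m\}.$$
This is an open set that contains $L$, and by (B2) these sets cover the plane. The group $\Comm(b)$ acts on $b$-lines, with the convention that $(gL)^+$ is $g(L^+)$ if $\varepsilon(g)=1$ and $g(L^-)$ otherwise. We have $O(gL)=g(O(L))$.

Consider the following contractible subsets of $\cC$:
$$P(L)=L^-\times L^+,\qquad\Gamma_m=\{(z,b^mz):z\in\R^2\}\quad(m\geq1).$$
A \emph{lift} of one of them is a connected component of its preimage in $\wt\cC$, or equivalently a continuous determination of the angle $\theta$ on it. For almost all $m$, the set $\Gamma_m\cap P(L)$ is parametrized by the open strip between $b^{-m}L$ and $L$. It is then non empty and connected, so each lift of $\Gamma_m$ meets exactly one lift of $P(L)$.

\begin{lemm}\label{lem.coherent}
The lifts $\wt\Gamma_m$ and $\wt P(L)$ can be chosen in such a way that, for every $b$-line $L$, the set $\wt P(L)$ meets $\wt\Gamma_m$ for almost all $m$.
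\end{lemm}

\begin{proof}
Choose any lift $\wt P(L_0)$, and for every $m\geq1$ let $\wt\Gamma_m$ be the lift that meets it. Denote by $\Theta_m$ the corresponding angle on $\Gamma_m$. Call a $b$-line $L$ \emph{good} if some determination $\theta_L$ of the angle on $P(L)$ agrees with $\Theta_m$ on $\Gamma_m\cap P(L)$ for almost all $m$.

Assume that $L$ is good and that $O(L)$ meets $O(L')$. Choose $k$ such that both $L$ and $L'$ are Brouwer lines for $b^k$, and such that the above agreement holds for all large multiples of $k$. There is a point $x\in L^+\cap L'^+$ such that $b^{-m}x\in L^-\cap L'^-$ for all large multiples $m$ of $k$. Let $\theta'$ be any determination of the angle on $P(L')$, and let $n_m$ be the constant integer value of $\Theta_m-\theta'$ on $\Gamma_m\cap P(L')$. For large multiples $m$ of $k$ we have
$$n_m=(\theta_L-\theta')(b^{-m}x,\,x),\qquad n_{m+k}=(\theta_L-\theta')(b^{-m}x,\,b^kx).$$
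Fix a loop that goes from $x$ to $b^kx$ inside $L^+$ and comes back inside $L'^+$. Then $n_{m+k}-n_m$ is the winding number of this loop around $b^{-m}x$. It vanishes for large $m$, since $b^{-m}x$ tends to infinity. So $n_m$ is constant for almost all $m$, and $L'$ is good.

Thus the union of the sets $O(L)$ for good $L$ is disjoint from the union of the other ones. The plane is connected and $L_0$ is good, so every $b$-line is good.
\end{proof}

We fix these lifts, and keep the notations $\Theta_m$ and $\theta_L$.

\begin{lemm}\label{lem.kappa}
For every lift $\wt g$ of an element $g\in\Comm(b)$ there is a number $\kappa(\wt g)\in\frac12\Z$ such that
$$\wt g\,\wt P(L)=T^{\kappa(\wt g)}\wt P(gL)\quad\text{for every $b$-line }L.$$
This number is an integer if and only if $\varepsilon(g)=1$, and $\kappa(\wt g^n)=n\kappa(\wt g)$.
\end{lemm}

\begin{proof}
For almost all $m$ we have $gb^mg^{-1}=b^{\varepsilon(g)m'}$, where $m'/m$ is a fixed positive rational number. If $\varepsilon(g)=1$, then $g\times g$ sends $P(L)$ onto $P(gL)$ and $\Gamma_m$ onto $\Gamma_{m'}$. If $\varepsilon(g)=-1$, the same is true after exchanging the two factors. Hence
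$$\wt g\,\wt P(L)=T^{\kappa_L}\wt P(gL),\qquad\wt g\,\wt\Gamma_m=T^{\kappa_m}\wt\Gamma_{m'},$$
where $\kappa_L$ and $\kappa_m$ belong to $\Z$ in the first case, and to $\frac12+\Z$ in the second. For almost all $m$, the set $\wt P(L)$ meets $\wt\Gamma_m$, and $\wt P(gL)$ is the only lift of $P(gL)$ that meets $\wt\Gamma_{m'}$. So $\kappa_L=\kappa_m$ for almost all $m$, and $\kappa_L$ does not depend on $L$. The last formula holds because $\wt g$ commutes with $T^{1/2}$.
\end{proof}

Given a $b$-line $L$ and a point $z\in L^-$, let $A(L)$ be the set of limit values of $\theta_L(z,w)$ when $w$ tends to infinity inside $L^+$. It does not depend on $z$, since $L^-$ is arcwise connected.

\begin{lemm}\label{lem.direction}
The set $A(L)$ is non empty and has diameter at most $8$. If $O(L)$ meets $O(L')$, then $A(L)$ meets $A(L')$.
\end{lemm}

\begin{proof}
The function $\theta_L(z,\cdot)$ extends continuously to the closed half-plane $L\cup L^+$. Near infinity it differs by $o(1)$ from a continuous determination $\vartheta$ of the argument. Each end of $L$ is a ray which is free for some power of $b$. By Lemma~\ref{lem.spiral}, on each end $\vartheta$ eventually stays in an interval of length $2$. Every far point of $L^+$ is joined to $L$, inside $L\cup L^+$, by an arc of a circle centred at $0$, of less than one turn. Thus, on a suitable connected neighbourhood of infinity in $L\cup L^+$, the values of $\vartheta$ lie in the union of two intervals of length $4$. Since they form an interval, the first claim follows.

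If $O(L)$ meets $O(L')$, there is $z\in L^-\cap L'^-$ such that $b^mz\in L^+\cap L'^+$ for almost all $m$. Then, for almost all $m$,
$$\theta_L(z,b^mz)=\Theta_m(z,b^mz)=\theta_{L'}(z,b^mz).$$
As $b^mz$ tends to infinity, this provides a common limit value.
\end{proof}

Put $\nu(L)=\sup A(L)$. For every point $x$, choose a Brouwer line $L_x$ for $b$ through $x$, and put $\nu(x)=\nu(L_x)$. By Lemma~\ref{lem.direction},
\begin{equation}\label{eq.local}
|\nu(x)-\nu(L)|\leq8\qquad\text{whenever }x\in O(L).
\end{equation}
In particular $\nu$ is locally bounded. We now check the four points of the theorem.

\paragraph{Point 1}
Let $\wt g$ be a lift of $g\in\Comm^+(b)$. The ray $g([0,+\infty))$ is free for some power of $b$. By Lemma~\ref{lem.spiral}, near infinity $\wt g$ sends $\{\theta=0\}$ into some strip $k-1<\theta<k+1$. By Lemma~\ref{lem.sides} it sends $0\leq\theta\leq1$ into $k-1<\theta<k+2$. So the limit values of $\Re u_{\wt g}$ at infinity form a set of diameter at most $4$. Let $\delta(\wt g)$ be its supremum, and put
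$$\tau(g)=\delta(\wt g)-\kappa(\wt g).$$
This number does not depend on the lift. Lemma~\ref{lem.kappa} reads
$$\theta_L(z,w)+\delta_{\wt g}(z,w)=\theta_{gL}(gz,gw)+\kappa(\wt g),\qquad(z,w)\in P(L).$$
Letting $w$ tend to infinity, we get $|\nu(gL)-\nu(L)-\tau(g)|\leq12$. Since $gx\in O(gL_x)$, inequality \eqref{eq.local} yields
\begin{equation}\label{eq.tau}
|\nu(gx)-\nu(x)-\tau(g)|\leq20
\end{equation}
for all $x\in\R^2$ and $g\in\Comm^+(b)$.

It follows that $|\tau(gh)-\tau(g)-\tau(h)|\leq60$. As for any quasimorphism, the limit $\rho(g)=\lim_{n\to+\infty}\tau(g^n)/n$ exists and satisfies $\rho(g^n)=n\rho(g)$ for all $n\in\Z$. Applying \eqref{eq.tau} to $g^n$, we see that $\rho(g)=\lim\nu(g^nx)/n$. Summing \eqref{eq.tau} along the orbit of $x$ then gives $|\rho(g)-\tau(g)|\leq20$, and point 1 follows.

\paragraph{Point 2}
Let $K$ be compact. If $g^n(K)$ meets $K$, then $|n\rho(g)|\leq40+2\sup_K|\nu|$ by point 1. When $\rho(g)\neq0$ this leaves finitely many values of $n$, and we conclude by (B3).

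\paragraph{Point 3}
Let $g\in\Comm(b)$ have no fixed point, and let $\wt g$ be the lift given by Lemma~\ref{lem.canonical}. For every $n\geq1$, the function $\Re u_{\wt g^{2n}}$ vanishes somewhere on every large circle, so $0\leq\delta(\wt g^{2n})\leq4$. Hence $\tau(g^{2n})$ stays within $4$ of $-2n\kappa(\wt g)$, and
$$\rho(g^2)=-2\kappa(\wt g).$$
By Lemma~\ref{lem.kappa} this is an integer, which is odd exactly when $\varepsilon(g)=-1$.

\paragraph{Point 4}
Let $y\in\Lim_b^\pm K$. The open set $O(L_y)$ is invariant under $b$, because $L_y$ is a Brouwer line for $b$ itself. It meets an iterate of $K$, hence it meets $K$, and $|\nu(y)|\leq8+\sup_K|\nu|$ by \eqref{eq.local}. Finally, if $b$ is conjugate to a translation, it has a Brouwer line $L$ such that $O(L)$ is the whole plane, and $\nu$ is bounded by \eqref{eq.local}.\qed

\section{Proof of Theorem~\ref{theo.roots}}\label{sec.roots}

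Put $h=f^n=g^n$ and $b=g^{-1}f$. The map $b$ is a Brouwer homeomorphism that commutes with $h$. We assume that $h$ is not conjugate to a translation, and we will find a bounded forward orbit for $b$. By (B1) and (B3), this will prove the theorem.

Here is the plan. We construct an invariant domain $O$, with two intervals of prime ends such that the $h$-iterates of a neighbourhood of the first one accumulate on the second one. On each interval, $f$ and $g$ are two roots of the same homeomorphism of the line, so $b$ sends some compact subinterval into its interior. We thicken these subintervals into half-disks $W$ and $W'$, from which $b$ can escape only through a compact part of $O$. For large $i$, the set $h^i(W)\cap W'$ avoids both exits, and so it traps $b$.

\bigskip

Call an arc or a closed disk \emph{small} if it is free for both $f$ and $g$. It is then free for $h$. By (L1), a small set $K$ has the same limit sets for $f$, $g$ and $h$; we denote them by $\Lim^\pm K$. By (L2), these sets and the sets $V^\pm(K)$ are invariant under both $f$ and $g$.

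\begin{lemm}\label{lem.domain}
There are a simply connected domain $O$, invariant under $f$ and $g$, and two small arcs $\alpha,\beta$, with the following properties.
\begin{enumerate}
\item Each arc lies in $O$, except for one endpoint which lies on $\partial O$.
\item The four sets $\Lim^\pm\alpha$, $\Lim^\pm\beta$ are disjoint from $O$.
\item For all large $i$, the arc $g^i(\alpha)$ meets $\beta$ inside $O$.
\end{enumerate}
\end{lemm}

\begin{proof}
By (B3), some compact set has a non empty positive limit set for $h$. Covering it with finitely many small disks, we find a small disk $D$ with $\Lim^+D\neq\emptyset$. Choose an arc $\beta$ that lies in $V^+(D)$, except for one endpoint $x_\beta\in\Lim^+D$. By shortening it, we may assume that it is small and disjoint from $\Lim^-D$.

By (L3), the disk $D$ meets $h^{-i}(\beta)$ for all large $i$. So it meets both $V^-(\beta)$ and $\Lim^-\beta$. Choose an arc $\alpha\subset D$ that lies in $V^-(\beta)$, except for one endpoint $x_\alpha\in\Lim^-\beta$. By shortening it, we may assume that it is disjoint from $\Lim^+\beta$. By (L3) applied to $f^{-1}$ and to $g^{-1}$, both $f^i(\alpha)$ and $g^i(\alpha)$ meet $\beta$ for all large $i$. In particular $\Lim^+\alpha$ meets $\beta$.

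Let $\Lambda$ be the union of the four sets $\Lim^\pm\alpha$, $\Lim^\pm\beta$. It is closed and invariant under $f$ and $g$. By (L2) and the inclusions $\Lim^\pm\alpha\subset\Lim^\pm D$, our choices give
$$\alpha\cap\Lambda=\{x_\alpha\},\qquad\beta\cap\Lambda=\{x_\beta\}.$$
The images of $x_\alpha$ belong to $\Lim^-\beta$, so they avoid $\beta$. Hence the intersections of $\beta$ with $f^i(\alpha)$ and $g^i(\alpha)$ take place outside $\Lambda$.

Let $O$ and $O'$ be the components of $\R^2\setminus\Lambda$ that contain $\beta\setminus\{x_\beta\}$ and $\alpha\setminus\{x_\alpha\}$. We have $f^i(O')=O=g^i(O')$ for all large $i$. Comparing two consecutive values of $i$, we see that $O$ is invariant under $f$ and $g$, and that $O'=O$. Finally, $O$ is simply connected because $\Lambda\cup\{\infty\}$ is connected.
\end{proof}

From now on we work in the closed disk $\hat O$. By Brouwer's fixed point theorem, each of $f$ and $g$ has a fixed point in $\hat O$, necessarily on the boundary circle. All their periodic points on this circle are therefore fixed, and $f$, $g$, $h$ have the same non empty fixed point set $F\subset\partial\hat O$. Each component of $\partial\hat O\setminus F$ is a line, on which $f$ and $g$ act as increasing homeomorphisms.

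Let $e$ be the prime end to which $\alpha$ converges. Since $h$ does not fix $x_\alpha$, the point $e$ belongs to some component $\Delta$ of $\partial\hat O\setminus F$. Likewise, since $b$ has no fixed point in the plane, it fixes none of the points $g^j(e)$.

\begin{lemm}\label{lem.interval}
There are two points $e_1<e_2$ of $\Delta$, in the $g$-orbit of $e$, such that $b$ sends the interval $I=[e_1,e_2]$ into its interior.
\end{lemm}

\begin{proof}
If $b(g^je)>g^je$ for every $j$, then $f(g^je)>g^{j+1}e$ for every $j$. By induction we get $f^n(e)>g^n(e)$, which is false. The opposite inequality is excluded in the same way. So the $g$-orbit of $e$ contains points $e_1,e_2$ such that $b(e_1)>e_1$ and $b(e_2)<e_2$. The map $h=g^n$ commutes with $b$ and has no fixed point in $\Delta$. Replacing $e_2$ by one of its $h$-iterates, we get $e_1<e_2$.
\end{proof}

Let $\alpha_1,\alpha_2$ be the two disjoint $g$-iterates of $\alpha$ that converge to $e_1,e_2$. For large $M$, the arc $g^{-M}(\beta)$ meets both of them inside $O$. Thus there is an arc $J$ from $e_1$ to $e_2$ in $\hat O$, whose interior lies in $O\cap(\alpha_1\cup\alpha_2\cup g^{-M}\beta)$, and which coincides with $\alpha_1$ near $e_1$ and with $\alpha_2$ near $e_2$. It cuts $\hat O$ into two closed disks. Let $W$ be the one for which $W\cap\partial\hat O=I$, and put
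$$E=\{x\in W:b(x)\notin W\}.$$
By Lemma~\ref{lem.interval}, the set $b^{-1}(W)$ is a neighbourhood of $I$ in $\hat O$. Hence $E$ is contained in a compact subset of $O$.

We repeat this construction with the roles of $\alpha$ and $\beta$ exchanged, using $g^M(\alpha)$ as the connecting arc. We get an interval $I'=[e_1',e_2']$ in some component of $\partial\hat O\setminus F$, two $g$-iterates $\beta_1,\beta_2$ of $\beta$, an arc $J'$, a disk $W'$ and a set $E'$.

\begin{lemm}\label{lem.escape}
Every compact subset $K$ of $O$ meets only finitely many of the sets $h^i(W)$ and $h^i(W')$, $i\in\Z$.
\end{lemm}

\begin{proof}
We treat $W$, the other case being identical. We may assume that $K$ is connected. By point 2 of Lemma~\ref{lem.domain}, the set $K$ is disjoint from $h^i(J)$ when $|i|$ is large. It is then either disjoint from $h^i(W)$ or contained in it.

If the second case occurs infinitely often, then the $h$-orbit of a point of $K$ accumulates on some point $\xi\in W$. By (B1) we have $\xi\notin O$, so $\xi$ belongs to $I$ and is not fixed by $h$. A sufficiently small half-disk around $\xi$ is free for $h$. Inside its intersection with $O$, we can join two points of the orbit by an arc. This arc is free and meets one of its other iterates, which contradicts (B1).
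\end{proof}

Consider the compact set $\Omega_i=h^i(W)\cap W'$. For $i$ large enough it has the following three properties.

\emph{It is contained in $O$.} Indeed $\Omega_i\cap\partial\hat O=h^i(I)\cap I'$, and $h^i(I)$ leaves every compact subset of $\partial\hat O\setminus F$.

\emph{It is not empty.} By point 3 of Lemma~\ref{lem.domain}, there is a point $x_i\in O\cap h^i(\alpha_1)\cap\beta_1$. By point 2, the points $x_i$ leave every compact subset of $O$. They lie on $\beta_1$, so they converge to $e_1'$ and eventually belong to $J'$. In the same way the points $h^{-i}(x_i)$, which lie on $\alpha_1\cap h^{-i}(\beta_1)$, eventually belong to $J$. Thus $x_i\in\Omega_i$.

\emph{It is sent into itself by $b$.} By Lemma~\ref{lem.escape}, the set $h^i(W)$ is disjoint from $E'$, and $h^{-i}(W')$ is disjoint from $E$. Let $x\in\Omega_i$. Since $x\in W'\setminus E'$, we have $b(x)\in W'$. Since $h^{-i}(x)\in W\setminus E$ and $b$ commutes with $h$, we have $b(x)\in h^i(W)$.

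So $b$ sends a non empty compact subset of the plane into itself. This contradicts (B1), and completes the proof.\qed

\end{document}
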